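\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Optimal Time Evolution of Evanescent Modes in a Slab Lens:\\
Sharp Limits and a Way Around Them.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time and the source amplitude that a slab lens needs to restore evanescent
modes are minimized over source waveforms. For Pendry's left-handed slab, with
retardation, the least time that restores all wavenumbers up to $K$ within a
tolerance $\delta$ is asymptotic to
$2\,{\rm arccosh}(1/\delta)/\Delta\omega_K$, where $\Delta\omega_K$ is the
splitting of the surface modes. The least amplitude in the presence of
absorption is also found. In the electrostatic limit it allows a resolution
that grows only as the double logarithm of the amplitude, whatever the waveform.
These laws depend on Pendry's choice of thickness. In the same limit, a thinner
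metal film driven by an explicit pulse forms a brief image, at the same
distance, whose resolution grows linearly with time and as a single logarithm of
the amplitude.
\end{abstract}

\maketitle

That a slab with $\epsilon=\mu=-1$ brings rays to a focus was noticed by
Veselago \cite{veselago}. Pendry \cite{pendry} added that it rebuilds the
evanescent modes too, so that its resolution has no limit. The divergent fields
that this seems to imply \cite{garcia} were accounted for by G\'omez-Santos
\cite{gomez}, who followed the image in time after an abrupt switch-on. He
reduced the slab to two weakly coupled oscillators, its surface modes. A
wavenumber $k$ then needs a time of order $1/\Delta\omega_k$, the inverse of
their exponentially small splitting, and a mode life-time $\tau$ at least as
long. Resolution thus grows as the logarithm of time. This picture was extended
in Refs.~\cite{yaghjian,wee}, and it agrees with the bounds known in the
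frequency domain \cite{smith,lind}.

The life-time condition has since been challenged. Pulses
\cite{archambault,rogov} sharpen the image of a lossy lens, and so do waves of
complex frequency that decay along with the surface modes
\cite{guan23,kim,guan26}, although Lalanne and Wu \cite{lalanne} have cautioned
against expecting too much. Most recently, Kozlov, Khurgin and Al\`u
\cite{kozlov1,kozlov2} have found that under complex-frequency excitation the
resolution still grows as the logarithm of time, and only as the double
logarithm of the signal-to-noise ratio. Numerical deblurring after detection, by
contrast, gains a single logarithm. These are statements about particular
waveforms. They leave open whether the two slow laws belong to the lens or to
the way it is driven.

Here the waveform is left free. The aim is to show that {\em for Pendry's lens
both laws survive optimization over waveforms, with constants that can be found
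exactly, whereas a thinner slab and a suitable pulse improve on both
exponentially}. The precise statements are labeled (A), (B) and (C) below. The
first treats the left-handed slab with retardation, in the range where it acts
as an amplifier. The other two treat a metal slab of fixed absorption in the
electrostatic limit.

Some of the tools are old. The extremal function is that of Dolph and van der
Maas \cite{dolph}, and shaping a command to suppress ringing is standard in
control \cite{singer}. Mattei, Milton and Putinar \cite{mattei} have designed
signals, by Chebyshev approximation and by contour integrals, that make the
response of a composite at one instant insensitive to its geometry. The drives
in (B) and (C) follow that idea. Addressing sub-wavelength patterns through
their frequencies is the principle of Refs.~\cite{stockman,lemoult}.

Take a slab of thickness $d$ in vacuum, between a source plane $x=x_0$ and an
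image plane $x_1=x_0+L$. Pendry's arrangement is $L=2d$. A field of frequency
$\omega$ and lateral wavenumber $k$ is carried from one plane to the other with
the factor (light velocity $c=1$)
\begin{align}
H_k(\omega)&=\frac{e^{-\rho(L-d)}}
{\cosh\rho_md+\frac12(\zeta+\zeta^{-1})\sinh\rho_md}\label{H1}\\
&=\frac{(1-\lambda^2)\,e^{\rho_md-\rho(L-d)}}{1-\lambda^2e^{2\rho_md}},
\qquad \lambda=\frac{1+\zeta}{1-\zeta}.\label{H2}
\end{align}
Here $\rho=\sqrt{k^2-\omega^2}$, $\rho_m=\sqrt{k^2-\epsilon\mu\omega^2}$, and
$\zeta=\mu\rho/\rho_m$ for S polarization. For P polarization $\epsilon$ and
$\mu$ are exchanged throughout.

The medium is passive: $\omega\epsilon$ and $\omega\mu$ are analytic, with
non-negative imaginary parts, for $\im\omega>0$. It follows that $H_k$ is
analytic there, with
\begin{equation}\label{pass}
|H_k(\omega)|\le|\rho|/\im\omega .
\end{equation}
Indeed, $H_k=E(x_1)$, where $-(E'/\mu)'+(k^2/\mu-\epsilon\omega^2)E$ equals
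$2\rho$ times Dirac's function at $x_0$. Multiply by $\bar E/\omega$, integrate,
and take the imaginary part. All terms have the same sign, which excludes
source-free solutions. Keep only the half-lines $x<x_0$ and $x>x_1$, on each of
which $\int(|E'/\omega|^2+|E|^2)\ge|E(x_j)|^2/|\omega|$. The result is
$\im\omega\,(|E(x_0)|^2+|H_k|^2)\le2|\rho||E(x_0)|$, and Eq.~\ref{pass} follows.

All components of the object share one time dependence, the drive $f(t)$, which
we may choose. Let $A_k(t)$ be the response of $H_k$ to $f$. Fix a tolerance
$0<\delta<1$ and put $\beta={\rm arccosh}(1/\delta)$. We call the image
{\em faithful} at time $t$ if
\begin{equation}\label{faith}
|A_k(t)-1|\le\delta\quad\text{for all }0\le k\le K .
\end{equation}
Every object without wavenumbers above $K$ is then reproduced with relative
r.m.s.\ error at most $\delta$. Since Eq.~\ref{faith} fixes the brightness of
the image, the peak $M=\sup|f|$ tells how much stronger than the image the
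source has to be.

The lower bounds for Pendry's lens all come from a local form of Chebyshev's
extremal property. {\em Fix $\xi>0$ and $R>2$. Let $F(w)$ be even and analytic,
with $|F|\le e^{\xi h}$, on the rectangle $|\re w|\le Rh$, $|\im w|\le h$, and
let $|F|\le\delta$ on $[1,Rh]$. Then, as $h\to\infty$,}
\begin{equation}\label{cheb}
|F(0)|\le\delta\cosh\theta+O(1/h),\quad
\theta=\xi+\frac{\xi}{(R-1)^{2}},
\end{equation}
{\em with an error that depends only on $\xi$, $R$ and $h$.} To prove it, put
$p=\sqrt{w^2-1}$ and consider
\begin{equation}
I=\frac1{2\pi i}\oint\frac{F(w)\,e^{-(\theta-\xi)w^2/h}}{w\,p\sin\theta p}\,dw .
\end{equation}
The denominator is entire. The contour has the sides $\im w=\pm h$ and
$\re w=\pm w_*$, where $(R-1)h\le w_*\le Rh$ and $\cos\theta w_*=0$. On it
$p=w+O(1/h)$, so $|\sin\theta p|$ exceeds a fixed multiple of
$e^{\theta|\im w|}$. The integrand is therefore at most a constant times
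\[
|w|^{-2}\exp[\xi h-\xi|\im w|-(\theta-\xi)(\re w)^2/h].
\]
The exponent is non-positive on all four sides, and $I=O(1/h)$. The residue at
$w=0$ is $-F(0)/\sinh\theta$. The other poles are real, at
$w^2=1+(\pi j/\theta)^2$. The moduli of their residues add up to at most
$\delta\sum_{j=-\infty}^{\infty}\theta/(\theta^2+\pi^2j^2)=\delta\coth\theta$,
which proves Eq.~\ref{cheb}. We will use it in the following way: {\em if
$F(0)=1$ and the hypotheses hold for every fixed $R$, with $\delta+o(1)$ in
place of $\delta$, then $\xi\ge\beta$.}

We turn to the left-handed lens, with $L=2d$. As in Ref.~\cite{gomez}, the
surface modes are given a single life-time $\tau=1/(2\Gamma)$, which may be
infinite. That is, $\epsilon=\mu=-1$ at $\omega_c=\omega_0-i\Gamma$ (the
``causal-perfect'' lens of Ref.~\cite{kozlov1}). In a fixed disk around
$\omega_0$ we assume that $\epsilon$ and $\mu$ are analytic and differ by
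$O(\Gamma)$ from those of a fixed passive medium with $\Gamma=0$. The slopes
$\epsilon_0'$ and $\mu_0'$ of that medium at $\omega_0$ are positive, by
passivity. Outside the disk the dispersion is arbitrary. Half the splitting of
the surface modes is \cite{gomez}
\begin{equation}\label{g}
g_k=\tfrac12\Delta\omega_k=4C\omega_0\,e^{-\rho_0d},
\end{equation}
with $\rho_0=\sqrt{k^2-\omega_0^2}$ and
$(C\omega_0)^{-1}=2\mu_0'+(\epsilon_0'+\mu_0')\omega_0^2/\rho_0^2$. We write
$g=g_K$ and $\ell=Kd$, so that $g$ is of order $e^{-\ell}$.

The drive is $f=u(t)e^{-i\omega_0t}$, with any bounded complex envelope $u$ that
vanishes for $t<0$. The carrier is also factored out of $A_k$. Some spectral
restriction is needed, since light of frequency above $K$ would resolve the
object without any lens. We therefore record the image through a fixed smooth
filter $\chi(\omega)$, equal to $1$ for $|\omega-\omega_0|\le B/2$ and to $0$
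for $|\omega-\omega_0|\ge B$. Here $B$ is any sufficiently small constant. We
also keep $M$ below $e^{\ell}$. At that value the wave incident on the front
face is already as large as the one required on the back face, and the slab no
longer amplifies.

{\em (A) Fix $0<\alpha<1/2$ and let $K\to\infty$ with $\Gamma=O(g\ell)$. If a
drive with $M\le e^{(1-\alpha)\ell}$ gives a faithful image at time $T$, then}
\begin{align}
gT&\ge\beta-o(1),\label{A1}\\
\ln M&\ge[\beta-o(1)]\,\Gamma/g\qquad\text{if }\Gamma/g\to\infty .\label{A2}
\end{align}
{\em If $\Gamma=0$, the envelope of such a drive is constant after a time $T_s$,
and the image is faithful for $T_s\le t\le T_s+2\pi/g$, then}
\begin{equation}\label{A3}
gT_s\ge2\beta-o(1).
\end{equation}
{\em One family of drives attains all three bounds, provided that
$\beta\Gamma/g\le(\frac12-\alpha)\ell$.}

The proof begins by putting error bounds on the two-oscillator picture. Implied
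constants will not depend on $k$, $K$ or $\Gamma$. Let $z=\omega-\omega_c$, and
fix $k_1$ so large that $g_k$ is decreasing and smaller than $B$ for $k\ge k_1$.
For these $k$, $\lambda$ is analytic and uniformly bounded near $z=0$. It
vanishes at $z=0$, with slope $[1+O(\Gamma)]/(4C\omega_0)$. Moreover
$\rho_m-\rho_0=O(\Gamma+|z|)$ and $\rho_m-\rho=O(z)$. With
$\psi=g_k\lambda e^{\rho_md}$, Eq.~\ref{H2} becomes
\begin{equation}\label{local}
H_k=\frac{g_k^2\,[1+O(z)]}{g_k^2-\psi^2},\qquad
\psi=z\,[1+O(\Gamma+|z|)] .
\end{equation}
By Rouch\'e's theorem, $H_k$ has exactly two poles in $|z|\le2B$. With
$\kappa=\Gamma+g_k$, their positions and residues are
\begin{equation}\label{poles}
z_\pm=\pm g_k[1+O(\kappa)],\qquad c_\pm=\mp\tfrac12g_k[1+O(\kappa)] .
\end{equation}
On the circle $|z|=2B$ we have $H_k=O(g_k^2)$, and integration around it gives
$c_++c_-=O(g_k^2)$. The polar part $H^{\rm p}=\sum_\pm c_\pm/(z-z_\pm)$ is thus
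$O(g_k^2/z)$ for $|z|\ge B/2$ and small $g_k$. By the maximum principle,
$H_k-H^{\rm p}=O(g_k^2)$ inside the circle. Hence
\[
\chi H_k-H^{\rm p}=\chi(H_k-H^{\rm p})-(1-\chi)H^{\rm p}
\]
and its derivative have $L^2$ norms $O(g_k^2)$ on the real axis. Carlson's
inequality for a time kernel $G$ and its transform $\hat G$,
\begin{equation}\label{carlson}
\|G\|_1^2\le{\rm const}\,\|\hat G\|_2\,\|\hat G'\|_2 ,
\end{equation}
shows that this difference contributes $O(Mg_k^2)$ to the image.

The kernel of $H^{\rm p}$ is causal, by passivity. By Eq.~\ref{poles} it differs
from $g_ke^{-\Gamma s}\sin g_ks$ by at most
$O(\kappa g_k)(1+g_ks)e^{-\Gamma s+O(\kappa g_k)s}$. Restrict $w=g_k/g$ to
$[1,\ell^3]$, and suppose that either $t=O(1/g)$ or $\Gamma\ge g$. Integration
over $s$ then gives
\begin{equation}\label{model}
A_k(t)=\int_0^t\!u(t-s)\,e^{-\Gamma s}gw\sin(gws)\,ds+O(Mg\ell^9).
\end{equation}
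The error tends to zero for all the drives admitted in (A).

Let $F(w)$ be one minus this integral at $t=T$. It is even and entire, and
$F(0)=1$. Faithfulness gives $|F|\le\delta+o(1)$ on $[1,\ell^3]$. Suppose that
Eq.~\ref{A1} fails, so that $gT\le\xi_0<\beta$ along a sequence of $K$. We have
\[
|F(w)|\le1+MgT|w|\,e^{gT|\im w|}.
\]
With $h=\ell^2$ and $\xi_0<\xi<\beta$, this is below $e^{\xi h}$ on the
rectangle, in contradiction with Eq.~\ref{cheb}. For Eq.~\ref{A2} take instead
$h=\Gamma/g-1$. Then $|F|\le1+M|w|$ for $|\im w|\le h$, however large $T$ is,
and $\ln M\le\xi_0\Gamma/g$ leads to the same contradiction.

For Eq.~\ref{A3}, let $u_\infty$ be the final value of the envelope. For each
$w\ge1$ choose $t\in[T_s,T_s+2\pi/g]$ such that $gw(t-T_s/2)$ is a multiple of
$2\pi$. The integral in Eq.~\ref{model} then equals
\[
u_\infty\Big[1-\cos\frac{gwT_s}2\Big]
+\int_0^{T_s}\!u(s)\,gw\sin\Big[gw\Big(\frac{T_s}2-s\Big)\Big]ds .
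\]
This is again even, entire and zero at $w=0$, but its exponential type is only
$gT_s/2$. The argument used for Eq.~\ref{A1} applies with $T_s/2$ in place of
$T$.

To attain the bounds we must control all $k\le K$, including propagating and
grazing waves. Let $U(y)$ be smooth, zero for $y\le0$ and constant for large
$y$, and take $u=e^{-\Gamma t}U(gt)$. We claim that, for any $0<\nu<1/4$ and
$t=O(1/g)$,
\begin{multline}\label{ramp}
A_k(t)=e^{-\Gamma t}\Big[U(gt)-\int_0^{gt}\!U'(y)\cos[w(gt-y)]\,dy\Big]\\
+O(g^{1/2-\nu}),
\end{multline}
where the integral is to be omitted for $k<k_1$. The main term is the response
of $H^0=g_k^2/(g_k^2-z^2)$ for $k\ge k_1$, and of $H^0=1$ for $k<k_1$.

The spectrum of the drive is $g^{-1}\hat U(z/g)$, and
$\hat U(y)=O(|y|^{-1}(1+|y|)^{-n})$ in the upper half-plane for every $n$.
Invert it along $\im\omega=g$, where $|z|\ge\im z=g+\Gamma$. By Eq.~\ref{pass},
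the part $|z|>g^{1-\nu}$ contributes less than any power of $g$. On the
remaining part it is enough to bound $H_k-H^0$. For $k\ge k_1$ we have
$\psi-z=O(z^2)$, $|g_k\mp z|\ge g$ and $|g_k/(g_k\mp z)|\le1+|z|/g$. Partial
fractions in Eq.~\ref{local} then give $H_k-H^0=O(g^{1-3\nu})$. For $k<k_1$,
insert $\mu=-1+O(z)$ and $\rho_m^2=\rho^2+O(z)$ in Eq.~\ref{H1}, whose
denominator is entire in $\rho_m^2$. This gives $H_k^{-1}=1+O(z/\rho)$. Since
$|\rho|^2=|k-\omega||k+\omega|\ge g\omega_0/2$, the error is $O(g^{1/2-\nu})$.

This proves Eq.~\ref{ramp} without the filter. Inversion along
$\im\omega=g/(1+g|t|)$, together with Eq.~\ref{pass}, gives
$\ddot A_k=O(Kg)(1+g|t|)$. The kernel of the filter decays rapidly and has unit
mass and zero first moment, so filtering changes $A_k$ by $O(Kg)$ only.

The ramp is supplied by the classical identity \cite{dolph}
\begin{multline}\label{vdm}
\cos\big(\beta'\sqrt{w^2-1}\big)=\cos\beta'w\\
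+\beta'\int_0^{\beta'}\frac{I_1(\sqrt{\beta'^2-y^2})}{\sqrt{\beta'^2-y^2}}
\cos wy\,dy ,
\end{multline}
with $I_1$ the modified Bessel function. Divided by $\cosh\beta'$, this is the
Fourier transform of an even probability distribution on $[-\beta',\beta']$.
Take $\beta<\beta'<\theta$ and smooth that distribution with a narrow, even,
non-negative kernel. We obtain a smooth even probability density $W$ on
$[-\theta,\theta]$, with $|\hat W(w)|\le1/\cosh\beta'<\delta$ for $w\ge1$. The
drive is
\begin{equation}\label{drive}
u(t)=2e^{\Gamma(T-t)}\int_{-\infty}^{g(t-T)}W(y)\,dy,\qquad T=\theta/g .
\end{equation}
By Eq.~\ref{ramp}, $A_k(T)=1-\hat W(w)+O(e^{\Gamma T}g^{1/2-\nu})$, the term
$\hat W$ being absent for $k<k_1$. Under the proviso in (A), the error vanishes
when $\nu$ and $\theta-\beta$ are small. The image is then faithful, and
$M\le2e^{\Gamma T}$. For $\Gamma=0$ the envelope is constant after $T_s=2T$, and
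half this drive gives $A_k=1-\hat W(w)\cos[gw(t-T)]+o(1)$ for any fixed number
of further beats. Letting $\theta$ approach $\beta$ completes the proof of (A).

The order-of-magnitude conditions $t\,\Delta\omega_K\sim1$ and
$\tau\Delta\omega_K\sim1$ of Ref.~\cite{gomez} are thereby replaced by the sharp
laws
\begin{equation}\label{laws}
T_{\min}\simeq\frac{2\beta}{\Delta\omega_K},\qquad
\ln M_{\min}\simeq\frac{\beta}{\tau\Delta\omega_K},
\end{equation}
the second for $\tau\Delta\omega_K\ll1$. The fastest drive is also, to leading
order in $\ln M$, the weakest. The shape of the ramp matters a great deal. In
the two-oscillator picture an abrupt start, at real or at complex frequency,
gives $A_k\propto1-\cos g_kt$. This has zeros inside the band and is never
faithful. A linear ramp settles in $gT_s\simeq2/\delta$, against
$2\beta\simeq2\ln(2/\delta)$ for Eq.~\ref{drive}. For $\delta=0.01$ the two
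values are about $200$ and $10.6$.

In (A) the absorption tends to zero as $K$ grows. To treat a fixed material and
unrestricted amplitudes we pass to the electrostatic limit \cite{pendry}, in P
polarization. There $\rho=\rho_m=k$, and
\begin{equation}\label{es}
H_k=e^{-kL}\,\frac{1-\lambda^2}{q^2-\lambda^2},\quad q=e^{-kd},\quad
\lambda=\frac{1+\epsilon}{1-\epsilon}.
\end{equation}
No filter is needed now, and no carrier is factored out. The drive is any
bounded function, and the image is observed at $t=0$.

Let $\epsilon-1$ be a damped Drude term plus any finite number of damped Lorentz
terms. As $\omega$ runs from $0$ to $\infty$, $\lambda$ leaves $-1$, stays in
the upper half-plane, and crosses the imaginary axis on its way to
$\re\lambda=+\infty$. The set of values $\pm\lambda(\omega)$, for all real
$\omega$, consists of this curve and its three mirror images. It is connected
and unbounded, it encloses the origin, and it meets the real axis only at
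$\pm1$. Let $D$ be the component of its complement that contains the origin.
Then $D$ is bounded, simply connected and symmetric about both axes, and its
real points form the interval $(-1,1)$. Let $r$ be the conformal radius of $D$
at the origin. By Koebe's theorem, $r$ lies between one and four times
$\min_\omega|\lambda|$.

{\em (B) For $L=2d$ and $K\to\infty$, the least peak amplitude of a drive that
gives a faithful image, with no limit on its duration or spectrum, obeys}
\begin{equation}\label{B}
\ln M_{\min}=[1+o(1)]\,\frac{\pi r}{4}\,\beta\,e^{Kd}.
\end{equation}

Let $\varphi$ map $D$ conformally onto the strip $|\im\varphi|<1$, with
$\varphi(0)=0$ and $\varphi'(0)=4/(\pi r)$. By symmetry $\varphi$ is odd and
sends $(-1,1)$ onto the real axis. Put
$\varphi_K=\varphi(e^{-Kd})\simeq4e^{-Kd}/(\pi r)$. For $L=2d$,
\[
H_k=q^2+\frac{q^2(1-q^2)}{q^2-\lambda^2}
=1-(1-q^2)\frac{\lambda^2}{\lambda^2-q^2}.
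\]
By the first form and Eq.~\ref{carlson}, $A_k(0)$ extends to an even analytic
function $A(q)$ on $D$. It vanishes at $q=0$ and is $O(M)$ on compact subsets.
Apply Eq.~\ref{cheb} to $F=1-A$, in the variable $w=\varphi(q)/\varphi_K$ and
with $h=(1-\eta)/\varphi_K$. For fixed $R$ and $\eta>0$ the rectangle
corresponds to a fixed compact subset of $D$. Hence $\ln M\ge[\beta-o(1)]h$, and
$\eta\to0$ gives the lower bound in Eq.~\ref{B}.

For the upper bound take
$\Phi(q)=\delta\cos\big(\beta\sqrt{\varphi(q)^2/\varphi_K^2-1}\big)$. This
function is even and analytic on $D$, with $\Phi(0)=1$ and $|\Phi|\le\delta$ on
$[e^{-Kd},1)$. Since $|\im\sqrt{w^2-1}|\le|\im w|+1$, it is
$O(e^{\beta/\varphi_K})$ on $D$. Each point $v$ of the piecewise analytic
boundary of $D$ equals $\pm\lambda$ at some real frequency $\omega(v)$. Set
\begin{equation}
f(t)=\frac1{2\pi i}\oint_{\partial D}e^{-i\omega(v)t}\,\Phi(v)\,\frac{dv}{v}.
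\end{equation}
The second form of $H_k$ and Cauchy's formula give $A_k(0)=1-(1-q^2)\Phi(q)$,
which is faithful, while $M=O(e^{\beta/\varphi_K})$. The real part of $f$ does
equally well. This proves (B). Note that this drive is shown to be faithful only
at the instant of observation.

Solved for the resolution, Eq.~\ref{B} reads
\begin{equation}\label{loglog}
Kd=\ln\ln M-\ln(\pi r\beta/4)+o(1).
\end{equation}
The double logarithm found in Ref.~\cite{kozlov2} for one waveform is therefore
a limit for all of them. It also binds images synthesized after detection
\cite{guan23,guan26}. A combination $\sum_jc_jH_k(\omega_j)$ is the response to
$f=\sum_jc_je^{-i\omega_jt}$, so the factor $\sum_j|c_j|$ by which it can
amplify errors is at least $M_{\min}$.

The proof of (B) also shows where the obstacle lies. All the fine detail is
crowded into an exponentially small neighborhood of $q=0$, where the two surface
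modes merge. Nothing forces this on us once the drive is shaped. We may keep $L$
fixed, make the slab thin enough to separate its modes, and let the spectrum of
the drive supply the missing amplification. Consider a Drude metal,
$\epsilon=1-\omega_p^2/[\omega(\omega+i\gamma)]$, with frequencies in units of
$\omega_p/\sqrt2$. Then $\lambda=\omega^2+i\gamma\omega-1$.

{\em (C) Let $17<Q\le1/\gamma$ (any finite $Q>17$ if $\gamma=0$), and fix $L$.
For all large $K$ there are a thickness $d$ and a real drive of duration $O(KL)$
that give a faithful image, with}
\begin{equation}\label{C}
\ln M\le\frac{\ln(9Q)}{\ln(Q/17)}\,KL+O(1).
\end{equation}
{\em For $\gamma>0$, every thickness and every drive require
$\ln M\ge KL-O(1)$.}

Let $N$ be the least even integer not below $KL/\ln(Q/17)$, and take $d=L/N$.
Then $e^{-kL}=q^N$, and $q\ge17/Q$ for $k\le K$. Introduce an oscillator with
reversed damping, $\tilde\lambda=\omega^2-i\omega/Q-1$, and the ratio
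$b=\lambda/\tilde\lambda$. The drive is defined by its spectrum,
\begin{align}
\hat f(\omega)&=\frac i4\,\Psi(\omega)\,\frac{\partial}{\partial\omega}
\ln(1-\lambda^2),\label{pulse}\\
\Psi&=\tilde\lambda^{-N}\sum_{j=0}^{N-1}\binom{N-1+j}{j}(1-b)^j ,\nonumber
\end{align}
through $f=\int\hat fe^{-i\omega t}d\omega/2\pi$ along a line
$\im\omega=\sigma$, with $0<\sigma<1/(2Q)$. It is real, because
$\hat f(-\bar\omega)$ is the conjugate of $\hat f(\omega)$. The poles of $\Psi$
lie above the line, and $\Psi=O(\omega^{-2N})$ at infinity. By Eq.~\ref{es},
\[
H_k\hat f=\frac i4\,q^N\Psi\,\frac{\partial}{\partial\omega}\ln(q^2-\lambda^2).
\]
For $t\ge0$ we close the contour downward and find
$A_k(t)=\frac14\sum_nq^N\Psi(\omega_n)e^{-i\omega_nt}$. The sum runs over the
four roots $\omega_n$ of $\lambda=\pm q$, counted with multiplicity. They
satisfy $\im\omega_n\le0$ and $|\omega_n|\le\sqrt2$.

At these roots $q^N=\lambda^N$, since $N$ is even. The product $\lambda^N\Psi$
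is the maximally flat polynomial of filter theory \cite{herrmann}:
\begin{equation}\label{flat}
\lambda^N\Psi=1-\sum_{j=0}^{N-1}\binom{2N-1}{j}b^j(1-b)^{2N-1-j}.
\end{equation}
For $0<b<1$ both sides give the probability of at least $N$ successes in $2N-1$
trials, so the identity holds for all $b$. At the roots,
\[
|b^{-1}-1|=(\gamma+Q^{-1})\,|\omega_n|/q\le2\sqrt2/17<1/6 .
\]
Thus $|b|\le6/5$ and $|1-b|\le|b|/6$, and the sum in Eq.~\ref{flat} is at most
$4^{N-1}|b|^{N-1}|1-b|^N\le(24/25)^N$ in modulus. For all $k\le K$ and $t\ge0$,
\begin{equation}\label{flash}
\Big|A_k(t)-\frac14\sum_{n=1}^4e^{-i\omega_nt}\Big|\le(24/25)^N .
\end{equation}
The image is therefore faithful at $t=0$, with an error exponentially small in
$K$. It stays faithful for an interval that does not shrink as $K$ grows. The
case $k=0$ shows that the drive itself obeys $|f|\le2$ for $t\ge0$.

It remains to bound the drive for $t<0$. We have $|\Psi|\le\Lambda^N$, where
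$\Lambda=4\max(1,|1-b|)/|\tilde\lambda|=O(\omega^{-2})$. On the real axis
$|1-b|\le2$ and $|\tilde\lambda|^2\ge Q^{-2}-Q^{-4}/4$, so that $\Lambda<8.1Q$.
By continuity we can fix $\sigma>0$, independent of $N$, with $\Lambda\le9Q$ on
the line of integration. Hence $f(t)=O((9Q)^Ne^{\sigma t})$, which gives
Eq.~\ref{C}. Next write
\[
H_k=q^N(1+\hat G),\qquad \hat G=\frac{1-q^2}{q^2-\lambda^2}.
\]
Inversion along $\im\omega=\sigma/2$ shows that $G(s)=O(e^{\sigma s/2})$,
uniformly in $q$. Deleting the drive before $t=-T$ therefore changes the image
near $t=0$ by $O((9Q)^Ne^{-\sigma T/2})$. This tends to zero for
$T=3N\ln(9Q)/\sigma=O(KL)$.

For the converse let $\gamma>0$ and $m=1-q^2$. On the real axis
$|q^2-\lambda^2|=|q+\lambda||q-\lambda|$ exceeds a fixed multiple of
$m+|\omega|+\omega^4$. Thus $\|\hat G\|_2^2=O(m)$ and
$\|\hat G'\|_2^2=O(1/m)$, and by Eq.~\ref{carlson} $\|G\|_1$ is bounded
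uniformly in $q$. For any thickness,
$1-\delta\le|A_K|\le e^{-KL}M(1+\|G\|_1)$. This completes the proof of (C).

Statements (B) and (C) apply to the same metal, the same distance and the same
tolerance. Pendry's thickness requires $\ln M\propto e^{KL/2}$, while the thin
film requires only $\ln M\propto KL$, and a time linear in $K$. For a good metal
Eq.~\ref{C} is optimal up to a factor $1+O(1/\ln Q)$. The single logarithm that
Ref.~\cite{kozlov2} obtains by processing a recorded image is here reached by
the field itself, before detection.

These are results of principle, and their scope should be kept in mind. They are
asymptotic in $K$ and assume a local, linear medium. Statement (A) needs
$\epsilon$ and $\mu$ to reach $-1$ at a common complex frequency. In (B) and (C)
the electrostatic limit is taken first, and nothing is claimed about retardation
at such large amplitudes. The image in (C) lasts for a fraction of a plasma
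period, it follows a much stronger precursor, and it relies on accurate
knowledge of the metal. Within these limits, the slow growth of resolution is
the price of nearly degenerate surface modes, and it disappears when the slab is
thin enough to split them.

\begin{thebibliography}{99}
\bibitem{veselago} V. G. Veselago, Sov. Phys. Usp. {\bf 10}, 509 (1968).
\bibitem{pendry} J. B. Pendry, Phys. Rev. Lett. {\bf 85}, 3966 (2000).
\bibitem{garcia} N. Garc\'{\i}a and M. Nieto-Vesperinas, Phys. Rev. Lett.
{\bf 88}, 207403 (2002).
\bibitem{gomez} G. G\'omez-Santos, Phys. Rev. Lett. {\bf 90}, 077401 (2003);
cond-mat/0210283.
\bibitem{yaghjian} A. D. Yaghjian and T. B. Hansen, Phys. Rev. E {\bf 73},
046608 (2006).
\bibitem{wee} W. H. Wee and J. B. Pendry, Phys. Rev. Lett. {\bf 106}, 165503
(2011).
\bibitem{smith} D. R. Smith {\em et al.}, Appl. Phys. Lett. {\bf 82}, 1506
(2003).
\bibitem{lind} \O. Lind-Johansen, K. Seip and J. Skaar, arXiv:0706.3054.
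\bibitem{archambault} A. Archambault, M. Besbes and J.-J. Greffet, Phys. Rev.
Lett. {\bf 109}, 097405 (2012).
\bibitem{rogov} A. Rogov and E. Narimanov, ACS Photonics {\bf 5}, 2868 (2018).
\bibitem{guan23} F. Guan {\em et al.}, Science {\bf 381}, 766 (2023).
\bibitem{kim} S. Kim, Y.-G. Peng, S. Yves and A. Al\`u, Phys. Rev. X {\bf 13},
041024 (2023).
\bibitem{guan26} F. Guan {\em et al.}, Nat. Phys. {\bf 22}, 489 (2026).
\bibitem{lalanne} P. Lalanne and T. Wu, Optica {\bf 13}, 1377 (2026); see also
arXiv:2508.10742.
\bibitem{kozlov1} V. Kozlov, J. Khurgin and A. Al\`u, arXiv:2612.29667.
\bibitem{kozlov2} V. Kozlov, J. Khurgin and A. Al\`u, arXiv:2612.29669.
\bibitem{dolph} C. L. Dolph, Proc. IRE {\bf 34}, 335 (1946); G. J. van der Maas,
J. Appl. Phys. {\bf 25}, 121 (1954).
\bibitem{singer} N. C. Singer and W. P. Seering, J. Dyn. Syst. Meas. Control
{\bf 112}, 76 (1990).
\bibitem{mattei} O. Mattei, G. W. Milton and M. Putinar, arXiv:2007.13964 and
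arXiv:2207.09932.
\bibitem{stockman} M. I. Stockman, S. V. Faleev and D. J. Bergman, Phys. Rev.
Lett. {\bf 88}, 067402 (2002).
\bibitem{lemoult} F. Lemoult, G. Lerosey, J. de Rosny and M. Fink, Phys. Rev.
Lett. {\bf 104}, 203901 (2010).
\bibitem{herrmann} O. Herrmann, IEEE Trans. Circuit Theory {\bf 18}, 411 (1971).
\end{thebibliography}

\end{document}
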